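\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\nf}{nf}

\title[Unrecognizable properties of finite Gr\"obner basis algebras]
{Primeness, semisimplicity and the PI property are unrecognizable for finite Gr\"obner basis algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two computable families of graded algebras over an arbitrary field, each algebra given by a finite quadratic Gr\"obner basis. An algebra of the first family either is primitive and embeds in a division ring, or has a nonzero nilpotent ideal, and no algorithm tells which. The algebras of the second family have Gelfand--Kirillov dimension at most five, and no algorithm tells which of them satisfy a polynomial identity. Hence the recognition theorems of Gateva-Ivanova and Latyshev and of Borisenko for monomial algebras do not extend to algebras with a finite Gr\"obner basis.
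\end{abstract}

\maketitle

\section{Introduction}

Very few properties of an algebraic system can be read off from a finite presentation. Markov \cite{Markov} established this for semigroups in 1951, Adian \cite{Adian} and Rabin \cite{Rabin} for groups, and Bokut \cite{Bokut} for associative algebras in 1970.

The situation changes when the relations form a finite Gr\"obner basis. In 1982 Ufnarovskij \cite{Uf} showed how to find the growth of such an algebra. In 1988 Gateva-Ivanova and Latyshev \cite{GL} began a systematic study of the properties which are recognizable in this class. They gave algorithms deciding whether the algebra is finite-dimensional, nilpotent, nil or algebraic.

For primeness, semiprimeness and semisimplicity (vanishing of the Jacobson radical), the algorithms of \cite{GL} cover only monomial algebras. The same restriction appears for polynomial identities: by a theorem of Borisenko \cite{Bor}, a finitely presented monomial algebra is PI exactly when its growth is polynomial. Bell and Pekcagliyan \cite{BP} proved that a prime finitely presented monomial algebra is primitive or PI. The survey \cite{BBL} contains many further results on monomial algebras.

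For a general Gr\"obner basis the leading words give sufficient conditions for some of these properties (see \cite{Li}). As far as we know, the question whether the properties themselves are recognizable has remained open.

The closest negative results concern individual elements. Ivanov-Pogodaev \cite{IP} constructed an algebra with a finite Gr\"obner basis in which one cannot decide whether a given element is a zero divisor. Ivanov-Pogodaev and Malev \cite{IPM} did the same for nilpotent elements. For monoids, cancellativity is unrecognizable from a Church--Rosser presentation \cite{NO} or from an automatic structure \cite{Cain}. This does not settle the ring-theoretic questions, because a cancellative monoid may have zero divisors in its algebra, and a non-cancellative monoid may have a primitive algebra.

Here we prove that \emph{primeness, semiprimeness, semisimplicity, primitivity and the PI property are all unrecognizable from a finite Gr\"obner basis}. So are the absence of zero divisors, the absence of nonzero nilpotent elements, and embeddability in a division ring (Corollaries \ref{cor1} and \ref{cor2}). The results hold over every field, and for homogeneous quadratic Gr\"obner bases. Algebras with such bases are known as PBW algebras, and they are Koszul \cite{Priddy}.

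\section{The plan of construction}

Fix a field $K$. Algebras are associative and have a unit. Words in a finite ordered alphabet are compared first by length and then lexicographically from the left. The length of $w$ is $|w|$.

Every defining relation is written as $\ell=r$, where $\ell$ is a word and $r$ is an integer linear combination of smaller words. A word is \emph{normal} if it contains no left-hand side as a subword. The normal words span the algebra. The relations form a \emph{Gr\"obner basis} if the normal words are linearly independent. By the diamond lemma \cite{Bergman}, this holds if and only if, for every overlap or inclusion of two left-hand sides, the two resulting reductions can be continued to a common result. We then write $\nf(w)$ for the normal form of $w$. A Gr\"obner basis is \emph{quadratic} if all the words in its relations have length two.

In the first construction, a letter $c$ passes through a word and translates it into a product of tiles. Two different words get the same translation exactly when an instance of Post's correspondence problem has a solution. Their difference is then annihilated by $c$. A second letter $h$ turns into $c$ as soon as any other letter stands to its right. It converts this zero divisor into a nilpotent ideal. When there is no solution, the letter $h$ is harmless, because its relations hold in an ordered group.

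In the second construction, the relations run an arithmetical program backwards along all possible branches. A configuration reduces to an idempotent if it occurs in the run of the program, and to zero otherwise. Long runs give large matrix subalgebras. The computation is done by a letter which travels along the word, under relations whose left-hand sides do not overlap; this technique is also used in \cite{IPM}.

\subsection*{Quadratic relations}
We need two standard facts (compare \cite{BF,ERT}), and include their proofs.

\begin{lemma}\label{veronese}
Let a graded algebra $A=\bigoplus A_n$ with generators of degree one be given by a finite homogeneous Gr\"obner basis whose left-hand sides have length at most $d+1$. Then one can compute a finite quadratic Gr\"obner basis for $A^{(d)}=\bigoplus A_{nd}$, with the normal words of length $d$ as generators.
\end{lemma}

\begin{proof}
Order the new generators lexicographically. For every pair $u,v$ of them such that $uv$ is not normal, take the relation $u\cdot v=\nf(uv)$, with each word on the right cut into two halves. A subword of length at most $d+1$ meets at most two consecutive blocks of length $d$. So the normal words for the new relations correspond bijectively to the old normal words of length divisible by $d$, and these form a basis of $A^{(d)}$.
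\end{proof}

\begin{lemma}\label{homog}
From a finite Gr\"obner basis of an algebra $H$ one can compute a finite quadratic Gr\"obner basis of an algebra $C$ such that $C$ embeds in the polynomial ring $H[T]$ and maps onto $H$. If $H$ has $O(n^k)$ normal words of length at most $n$, then $\operatorname{GKdim}C\le k+1$.
\end{lemma}

\begin{proof}
Add a smallest letter $z$ and the relations $xz=zx$ for all old letters $x$. Replace each relation $\ell=\sum\lambda_ww$ by $\ell=\sum\lambda_wz^{|\ell|-|w|}w$. Call the resulting graded algebra $\widetilde H$. Its normal words are $z^iw$, where $w$ is normal for $H$. The homomorphism $\widetilde H\to H[T]$ given by $x\mapsto xT$, $z\mapsto T$ sends them to the linearly independent elements $wT^{i+|w|}$. Hence it is injective, the new relations form a Gr\"obner basis, and $\operatorname{GKdim}\widetilde H\le k+1$.

Take $C=\widetilde H^{(d)}$ with $d$ large enough for Lemma \ref{veronese}. The substitution $T=1$ sends $z^{d-1}x$ to $x$, so it maps $C$ onto $H$.
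\end{proof}

Both computations use only integers and do not depend on $K$.

\section{Post's problem and Conway's programs}\label{sources}

\subsection*{Tiles}
An instance of Post's problem is a list $(u_1,v_1),\dots,(u_n,v_n)$ of pairs of words in a finite alphabet. A \emph{solution} is a nonempty sequence $i_1,\dots,i_k$ with $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$. No algorithm decides whether a solution exists \cite{Post}.

We turn this into a question of freeness, by a variant of the reductions in \cite{KBS,CHK}. Take new letters $\sigma_i,\mu_i$ $(1\le i\le n)$ and $\tau,\kappa,\alpha,\beta,\omega,\#$. The following elements of a direct product of three free monoids are called \emph{tiles}:
\[
\begin{array}{l|ll}
 &\text{upper}&\text{lower}\\ \hline
\text{initial}&(\sigma_i,\ \kappa,\ u_i)&(\sigma_i,\ \kappa\alpha,\ v_i)\\
\text{middle}&(\mu_i,\ \alpha\beta,\ u_i)&(\mu_i,\ \beta\alpha,\ v_i)\\
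\text{final}&(\tau,\ \alpha\omega,\ \#)&(\tau,\ \omega,\ \#)
\end{array}
\]
The three coordinates are the \emph{label}, the \emph{control word} and the \emph{data}.

\begin{lemma}\label{tiles}
The instance has a solution if and only if two different sequences of tiles have the same product.
\end{lemma}

\begin{proof}
If $i_1,\dots,i_k$ is a solution, then the upper tiles with labels $\sigma_{i_1},\mu_{i_2},\dots,\mu_{i_k},\tau$ have the same product as the lower tiles with these labels.

Conversely, take two different sequences with equal products. They have the same length and the same labels. After cancelling their common beginning, we may assume that their first tiles differ. The control words of these tiles start with the same letter, so both tiles are initial. Say the first sequence has the upper one.

At this point the control word of the second sequence is ahead by one letter $\alpha$. Whenever this is so, the sequences must continue, and the next control word in the first sequence starts with $\alpha$. That tile is therefore an upper middle or an upper final tile. The next control word in the second sequence then starts with $\beta$ or $\omega$, respectively, so it belongs to the lower tile with the same label. After a pair of middle tiles the second sequence is again ahead by $\alpha$. Hence we eventually reach a pair of final tiles. Comparing the data before the first $\#$ gives a solution.
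\end{proof}

\subsection*{Programs}
A \emph{program} consists of a finite list of positive fractions and a positive integer $n_0$. One step multiplies the current integer $n$ by the first fraction in the list which gives an integer. We denote the result by $g(n)$. If there is no such fraction, the program halts. The \emph{run} is the sequence $n_0,g(n_0),g^2(n_0),\dots$. Conway \cite{Conway} showed that these programs simulate register machines, so no algorithm decides whether the run is finite.

Let $m$ be a common multiple of the denominators. Multiply all the fractions by a prime $p>2m$. Since $p$ divides no denominator, this multiplies $g^t(n_0)$ by $p^t$ and does not affect halting. We therefore assume that \emph{all the fractions are greater than $2$}.

The fraction applied to $n$ depends only on $n$ modulo $m$. Let $J$ be the set of $j\in\{1,\dots,m\}$ for which $g(j)$ is defined, and let $\rho_j$ be the fraction applied to $j$. The numbers $r_j=\rho_jm$ and $s_j=\rho_jj$ are integers, and
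\begin{equation}\label{step}
g(mk+j)=r_jk+s_j\quad(k\ge0,\ j\in J),\qquad r_j>m,\qquad j<s_j\le r_j .
\end{equation}
At all other integers $g$ is undefined.

\section{Defining relations for the primeness question}

Fix an instance of Post's problem. Add a fourth factor, the free monoid on one letter $z$, to the product containing the tiles. The product of the four free monoids has a quadratic Gr\"obner basis, consisting of the commutation relations which sort letters by their factors.

Let $d$ be the greatest total length of a tile, and let $P$ be the submonoid of elements whose total length is divisible by $d$. By Lemma \ref{veronese} and its proof, $P$ is presented on the set $Y$ of elements of length $d$ by a Gr\"obner basis of relations of the form $yy'=\bar y\bar y'$. Note that $P$ lies in a direct product $\Gamma$ of four free groups.

Multiply each tile by the power of $z$ which brings its length to $d$. We obtain distinct letters $y_1,\dots,y_N\in Y$. Two sequences of tiles with the same product have the same number of terms, and hence receive the same power of $z$. Thus, by Lemma \ref{tiles}, \emph{the elements $y_1,\dots,y_N$ freely generate a submonoid of $P$ if and only if there is no solution}.

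Let $X=\{c,x_1,\dots,x_N\}\cup Y$, ordered so that $c$ is the smallest letter and the order of $Y$ is kept. Our alphabet is
\[
\bigl(X\times\{0,1\}\bigr)\cup\{h\}.
\]
The second coordinate of a pair is its \emph{digit}. Pairs are ordered lexicographically, and $h$ is the greatest letter. For all digits $\delta,\delta'$ we impose the relations
\begin{align}
(y,\delta)(y',\delta')&=(\bar y,\delta)(\bar y',\delta')
 &&\text{for each relation $yy'=\bar y\bar y'$ of $P$},\label{a1}\\
(x_i,\delta)(c,\delta')&=(c,\delta)(y_i,\delta')
 &&\text{for $1\le i\le N$},\label{a2}\\
h\,(\xi,\delta)&=(c,\delta)(\xi,1-\delta)
 &&\text{for $\xi\in X$}.\label{a3}
\end{align}
Let $M$ be the monoid and $A=KM$ the algebra which they define.

The relations \eqref{a1} compute in $P$, and the relations \eqref{a2} perform the translation. Both leave the digits in place. The relations \eqref{a3} turn $h$ into $c$. They come from treating $h$ as a letter $c$ with the binary digit $\frac12$, since $2\cdot\frac12+\delta=2\delta+(1-\delta)$.

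\section{Primeness and solutions of Post's problem}

This section is devoted to the following theorem.

\begin{theorem}\label{th1}
If the instance has no solution, then $A$ embeds in a division ring and is left primitive. If it has a solution, then $A$ has a nonzero two-sided ideal whose square is zero.
\end{theorem}

We begin with the normal forms.

\begin{proposition}\label{gb1}
The relations \eqref{a1}--\eqref{a3} form a quadratic Gr\"obner basis.
\end{proposition}

\begin{proof}
Each left-hand side is greater than its right-hand side. Overlaps of two relations \eqref{a1} are resolved as in $P$, with the digits unchanged. No left-hand side ends with $h$ or begins with $(c,\delta)$, and only those of \eqref{a3} can end with $(x_i,\delta)$. So every remaining overlap has the form $h(\xi,\delta)(\xi',\delta')$, where
\[
(\xi,\delta)(\xi',\delta')=(\eta,\delta)(\eta',\delta')
\]
is one of the relations \eqref{a1}, \eqref{a2}. Both reductions lead in two steps to $(c,\delta)(\eta,1-\delta)(\eta',\delta')$.
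\end{proof}

Call a word $w$ in the alphabet $X$ \emph{reduced} if it contains no subword $x_ic$ and no left-hand side of a relation of $P$. If $D$ is a binary word with $|D|=|w|$, let $(w,D)$ be the corresponding word of pairs. The normal words of $M$ are exactly
\begin{equation}\label{normal}
(w,D)\,h^k,\qquad w\text{ reduced},\quad k\ge0 .
\end{equation}

Define a homomorphism $\pi$ from the free monoid on $X$ to the free product $\Gamma*\langle c\rangle$, where $\langle c\rangle$ is infinite cyclic, by
\[
\pi(c)=c,\qquad \pi(y)=y\quad(y\in Y),\qquad \pi(x_i)=cy_ic^{-1}.
\]

\begin{lemma}\label{freeprod}
If there is no solution, then $\pi$ is injective on reduced words.
\end{lemma}

\begin{proof}
Write a reduced word as $w=c^{k_0}w_1c^{k_1}\cdots w_tc^{k_t}$, where $k_j\ge0$ and each $w_j$ is a maximal nonempty block either of letters $x_i$ or of letters from $Y$. Put $\varepsilon_j=1$ in the first case and $\varepsilon_j=0$ in the second, and put $\varepsilon_0=\varepsilon_{t+1}=0$. Let $\gamma_j\in P\setminus\{1\}$ be obtained from $w_j$ by replacing each $x_i$ with $y_i$. Then
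\[
\pi(w)=c^{e_0}\gamma_1c^{e_1}\cdots\gamma_tc^{e_t},
\qquad e_j=k_j-\varepsilon_j+\varepsilon_{j+1}.
\]
If $\varepsilon_j=1$, then $k_j=0$ because $w$ is reduced, and $\varepsilon_{j+1}=0$ by maximality. So $e_j=-1$. If $\varepsilon_j=0$, then $e_j\ge0$, and maximality gives $e_j>0$ when $1\le j<t$.

The displayed expression is therefore a normal form in the free product. So $\pi(w)$ determines $t$ and all $\gamma_j$ and $e_j$. The signs of the $e_j$ determine the $\varepsilon_j$, and hence the $k_j$. Finally, $\gamma_j$ determines $w_j$. For $\varepsilon_j=0$ this is uniqueness of normal forms in $P$, and for $\varepsilon_j=1$ it is freeness of $y_1,\dots,y_N$.
\end{proof}

\begin{proposition}\label{embed}
If there is no solution, then $M$ embeds in a bi-orderable group, and $A$ embeds in a division ring.
\end{proposition}

\begin{proof}
Let $E$ be the group of maps $t\mapsto at+b$ with $a,b\in\mathbb Q$ and $a>0$, under composition. For $\delta\in\{0,\frac12,1\}$ put $\varphi_\delta(t)=(t+\delta)/2$. Then $\varphi_\delta\varphi_{\delta'}(t)=(t+2\delta+\delta')/4$, so $\varphi_{1/2}\varphi_\delta=\varphi_\delta\varphi_{1-\delta}$ for $\delta=0,1$. Consequently
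\[
(\xi,\delta)\mapsto(\pi(\xi),\varphi_\delta),\qquad h\mapsto(c,\varphi_{1/2})
\]
defines a homomorphism from $M$ to $G=(\Gamma*\langle c\rangle)\times E$.

The word \eqref{normal} is sent to $(\pi(w)c^k,\psi)$. Here $\psi=\varphi_D\varphi_{1/2}^k$, and $\varphi_D$ is the product of the maps $\varphi_\delta$ along $D$. The map $\varphi_{1/2}$ fixes $\frac12$. Hence $\psi(\frac12)$ is the number with terminating binary expansion $0.D1$, and it determines $D$. The slope $2^{-|D|-k}$ of $\psi$ then determines $k$. Now the first coordinate determines $w$ by Lemma \ref{freeprod}. Thus $M$ embeds in $G$.

Direct products and free products of bi-orderable groups are bi-orderable; for free products this is Vinogradov's theorem \cite{Vin}. The group $E$ is bi-ordered by declaring $t\mapsto at+b$ positive if $a>1$, or if $a=1$ and $b>0$. So $G$ is bi-orderable. By the theorem of Malcev \cite{Malcev} and Neumann \cite{Neumann}, the group algebra of a bi-orderable group over any field embeds in a division ring.
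\end{proof}

The next proof constructs a proper left ideal which is comaximal with every nonzero ideal, as in Formanek's work on free products \cite{Formanek}.

\begin{proposition}\label{primitive}
If there is no solution, then $A$ is left primitive.
\end{proposition}

\begin{proof}
By Proposition \ref{embed} the monoid $M$ is cancellative. Put $x=(x_1,0)$ and $y=(y_1,0)$. The reductions \eqref{a1}--\eqref{a3} preserve the property that a word ends with a letter from $Y\times\{0,1\}$. They also preserve the property that it begins with such a letter. Hence, for $u,v\in M$ and $k\ge1$, we have equalities of words
\begin{equation}\label{barrier}
\nf(uyx^k)=\nf(uy)\,x^k,\qquad \nf(uyx^kyv)=\nf(uy)\,x^k\,\nf(yv).
\end{equation}

Enumerate the elements of $M$ as $w_1,w_2,\dots$, and put $l_k=|w_k|+1$. For $k\ge1$ and $w\in M$ with $|w|<l_k$, let
\[
f_{k,w}=yx^{l_k}y\,w\,yx^k .
\]
We claim that $uf_{k,w}=u'f_{k',w'}$ implies $(k,w,u)=(k',w',u')$. The first equality in \eqref{barrier} gives $k=k'$. After cancelling $yx^k$, the second gives
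\[
\nf(uy)\,x^{l_k}\,\nf(yw)=\nf(u'y)\,x^{l_k}\,\nf(yw').
\]
The words $\nf(yw)$ and $\nf(yw')$ have length at most $l_k$ and do not begin with $x$. So on each side the displayed occurrence of $x^{l_k}$ is the last one. Therefore $yw=yw'$, and cancellation proves the claim.

Let $\mathcal L$ be the left ideal generated by all $f_{k,w_k}-1$ and all $f_{k,w}$ with $w\ne w_k$. Consider a finite combination of these generators with coefficients $a_{k,w}\in A$, not all zero. By the claim, its homogeneous component of degree $\max(\deg a_{k,w}+|f_{k,w}|)$ is nonzero. This degree is positive, so $1\notin\mathcal L$. Choose a maximal left ideal $\mathcal M\supseteq\mathcal L$.

Let $0\ne a\in A$. Take an element $w_k$ of greatest length in the support of $a$, and let $\lambda\ne0$ be its coefficient. Then
\[
yx^{l_k}y\,a\,yx^k\equiv\lambda\pmod{\mathcal L}.
\]
Thus $\mathcal M$ contains no nonzero two-sided ideal, and the simple module $A/\mathcal M$ is faithful.
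\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion is given by Propositions \ref{embed} and \ref{primitive}.

Suppose that there is a solution. Then $y_{i_1}\cdots y_{i_k}=y_{j_1}\cdots y_{j_k}$ in $P$ for two different sequences of indices. Put
\[
U=(x_{i_1},0)\cdots(x_{i_k},0),\qquad V=(x_{j_1},0)\cdots(x_{j_k},0).
\]
By \eqref{a2} and \eqref{a1}, for each digit $\delta$ we have
\begin{equation}\label{kill}
U\,(c,\delta)=(cy_{i_1}\cdots y_{i_k},\,0^k\delta)=(cy_{j_1}\cdots y_{j_k},\,0^k\delta)=V\,(c,\delta).
\end{equation}
Let $x=(x_1,0)$ and $f=x(U-V)h$. The words $xUh$ and $xVh$ are normal and different, so $f\ne0$.

For any word $w$, the word $hwx$ begins with $h^j(\xi,\delta)$ for some $j\ge1$ and some pair $(\xi,\delta)$. Applying \eqref{a3} $j$ times, from right to left, we obtain a word which begins with $(c,\delta)$. By \eqref{kill} we get $(U-V)hwx=0$, and so $fwf=0$. Thus $fAf=0$, and the nonzero ideal $AfA$ has square zero.
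\end{proof}

The presentation of $A$ is computed from the instance of Post's problem. We conclude the following.

\begin{corollary}\label{cor1}
Consider any property of $K$-algebras which holds for all left primitive algebras embeddable in a division ring, and which implies semiprimeness. No algorithm recognizes this property from a finite quadratic Gr\"obner basis. In particular, no algorithm decides whether the algebra is prime, is semiprime, is semisimple, is left primitive, is a domain, has no nonzero nilpotent elements, or embeds in a division ring.
\end{corollary}

\section{Defining relations for the polynomial identity question}

Fix a program, and keep the notation $n_0,g,m,J,r_j,s_j$ of Section \ref{sources}. The alphabet is now
\[
\{e,\ L,\ R,\ a,\ b,\ q\}\cup\{p_j: j\in J\},
\]
with any order in which $p_j<q<a$ for all $j$. The letters $q$ and $p_j$ are called \emph{heads}. We regard the letters as arrows between three vertices:
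\[
e:0\to0,\quad L:0\to1,\quad a:1\to1,\quad q,p_j:1\to2,\quad b:2\to2,\quad R:2\to0 .
\]
A nonempty word is a \emph{path} if each of its letters ends where the next one starts. Below, $\delta_{s,t}$ is the Kronecker symbol.

Let $H$ be the algebra with the relations
\begin{align}
aq&=qb,\label{b1}\\
Lqb^{n_0+1}&=\textstyle\sum_{j\in J}Lp_jb^{n_0+1},\label{b2}\\
Lqb^sR&=\delta_{s,n_0}\,e&&\text{for }0\le s\le n_0,\label{b3}\\
p_jb^{r_j+1}&=a^mp_jb&&\text{for }j\in J,\label{b4}\\
p_jb^sR&=\delta_{s,s_j}\,qb^jR&&\text{for }j\in J,\ 0\le s\le r_j,\label{b5}\\
ee=e,\quad eL&=L,\quad Re=R,\label{b6}\\
\xi\eta&=0&&\text{for letters $\xi,\eta$ with $\xi\eta$ not a path}.\label{b7}
\end{align}

The word $W_n=Lqb^nR$ represents the integer $n$. The relation \eqref{b2} chooses a residue $j$ for a possible predecessor of $n$. The relations \eqref{b4} and \eqref{b5} compute this predecessor, or give zero if it does not exist. The relation \eqref{b1} returns the head to the left end, and \eqref{b3} recognizes the starting value.

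\section{Polynomial identities and halting of the program}

Our aim in this section is the following theorem.

\begin{theorem}\label{th2}
The algebra $H$ satisfies a polynomial identity if and only if the program halts. If an integer $n$ occurs in the run, then $H$ has no identity of degree less than $2(n+1)$.
\end{theorem}

Again we first establish normal forms.

\begin{proposition}\label{gb2}
The relations \eqref{b1}--\eqref{b7} form a Gr\"obner basis. In particular, $e\ne0$ in $H$.
\end{proposition}

\begin{proof}
In \eqref{b1} and \eqref{b2} the left-hand side is the greatest word because $p_j<q<a$. In \eqref{b3}--\eqref{b6} the nonzero right-hand sides are shorter than the left-hand sides, by \eqref{step}.

Each of \eqref{b1}--\eqref{b6} replaces a path by a combination of paths with the same endpoints. Applied to a word which is not a path, it gives a combination of words which are not paths. These reduce to zero. This resolves all overlaps and inclusions involving \eqref{b7}.

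Every left-hand side of \eqref{b1}--\eqref{b5} has exactly one head and no letter $e$. Aligning the heads, we see that there are no inclusions among the left-hand sides of \eqref{b1}--\eqref{b6}. A nonempty proper suffix of a left-hand side of \eqref{b1}--\eqref{b5} begins with $q$, $b$ or $R$. Among the left-hand sides of \eqref{b1}--\eqref{b6}, only $Re$ begins with one of these letters. So the remaining overlaps are
\[
\ell e,\qquad e\ell',\qquad eee,\qquad eeL,\qquad Ree,\qquad ReL,
\]
where $\ell$ is a left-hand side of \eqref{b3} or \eqref{b5}, and $\ell'$ is one of \eqref{b2} or \eqref{b3}. In the last four cases the two reductions give the same word. The words on the right-hand side for $\ell$ end with $e$ or $R$, and those for $\ell'$ begin with $e$ or $L$. Hence in the first two cases the extra letter $e$ is removed by \eqref{b6} in either order of reduction.
\end{proof}

A \emph{configuration} is a word $La^iQb^nR$, where $i,n\ge0$ and $Q$ is a head. Put $\chi(n)=1$ if $n$ occurs in the run, and $\chi(n)=0$ otherwise.

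\begin{proposition}\label{config}
We have $W_n=\chi(n)e$ for all $n\ge0$, and every configuration is equal to $0$ or $e$. If the program halts, then only finitely many configurations are nonzero.
\end{proposition}

\begin{proof}
By \eqref{b1} we have
\begin{equation}\label{cq}
La^iqb^nR=W_{i+n}.
\end{equation}
By \eqref{b5} we have $La^ip_jR=0$. For $n\ge1$ write $n=r_jk+s$ with $k\ge0$ and $1\le s\le r_j$. Applying \eqref{b4} $k$ times, and then \eqref{b5} and \eqref{cq}, we get
\begin{equation}\label{cp}
La^ip_jb^nR=La^{i+mk}p_jb^sR=\delta_{s,s_j}W_{i+mk+j}.
\end{equation}
For $n>n_0$, the equalities \eqref{b2}, \eqref{cp} and \eqref{step} give
\[
W_n=\sum_{n':\ g(n')=n}W_{n'} .
\]

The run is strictly increasing. So $W_n=\chi(n)e$ for $n\le n_0$, by \eqref{b3}. For $n>n_0$ we use induction, as every $n'$ in the sum is less than $n$. Exactly one such $n'$ belongs to the run if $n$ does, and none does otherwise. Hence $W_n=\chi(n)e$.

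By \eqref{cq} and \eqref{cp} every configuration is now $0$ or $e$. If the run is finite, the same equalities bound $i$ and $n$ in a nonzero configuration.
\end{proof}

\begin{proposition}\label{growth}
The algebra $H$ has $O(n^4)$ normal words of length at most $n$.
\end{proposition}

\begin{proof}
By \eqref{b6} and \eqref{b7}, a nonempty normal word other than $e$ is a path without the letter $e$. By Propositions \ref{gb2} and \ref{config} no configuration is normal. So in a normal word no letter $R$ stands to the right of a letter $L$. Such a path is a subword of some word $a^iQb^jRLa^kQ'b^l$ with heads $Q,Q'$. It is determined by at most four exponents and a bounded amount of other data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $n$ occur in the run. For $0\le i,j\le n$ put $u_i=Lqb^i$ and $v_j=b^jR$. Then $u_iv_j=\chi(i+j)e$. The next term of the run, if there is one, exceeds $2n$. So the matrix $(\chi(i+j))$ has ones on the antidiagonal $i+j=n$ and zeros below it, and it is invertible over $K$.

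Hence there are linear combinations $u'_0,\dots,u'_n$ of the $u_i$ with $u'_iv_j=\delta_{i,j}e$. The elements $E_{ij}=v_iu'_j$ satisfy $E_{ij}E_{kl}=\delta_{j,k}E_{il}$. They are nonzero, because $u'_iE_{ij}v_j=e$. So they span a copy of the matrix algebra $M_{n+1}(K)$, which has no identity of degree less than $2(n+1)$ (see \cite{Rowen}). This proves the second assertion. It also shows that $H$ is not PI when the run is infinite.

\medskip

Now suppose that the program halts. Let $I=HeH$. By Proposition \ref{config}, every path from $0$ to $0$ equals $0$ or $e$. It follows that the spaces $eH$ and $He$ are spanned, respectively, by the sets of words
\[
\mathcal U=\{e,\ La^i,\ La^iQb^j\},\qquad \mathcal V=\{e,\ b^jR,\ a^iQb^jR\},
\]
where $i,j\ge0$ and $Q$ runs over the heads. For $u\in\mathcal U$ and $v\in\mathcal V$, the word $uv$ is $ee$, or a configuration, or not a path. So $uv\ne0$ for only finitely many pairs $(u,v)$. Therefore the subspaces
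\[
U_0=\{u\in eH: uHe=0\},\qquad V_0=\{v\in He: eHv=0\}
\]
have finite codimension in $eH$ and $He$.

Since $I=He\cdot eH$, the subspace $I_0=V_0\cdot eH+He\cdot U_0$ has some finite codimension $t$ in $I$. Moreover, $II_0I=0$. Consider the polynomial
\[
F=X_0\Bigl(\sum_{\sigma\in S_{t+1}}\operatorname{sgn}(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(t+1)}\Bigr)X_{t+2}.
\]
On $I$ it vanishes whenever one of $X_1,\dots,X_{t+1}$ takes a value in $I_0$. For fixed $X_0,X_{t+2}\in I$ it therefore induces an alternating function of $t+1$ arguments on the $t$-dimensional space $I/I_0$. Hence $F$ is an identity of $I$.

The ideal $I$ contains $e$, $L$ and $R$. So $H/I$ is generated by $a$, $b$ and the heads. A word in these letters which contains two heads is not a path. Thus the heads generate an ideal of $H/I$ with square zero. The quotient by this ideal is commutative, since $ab=ba=0$. It follows that every product of two commutators in $H$ lies in $I$.

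Replace each variable $X_i$ of $F$ by $[Z_{i1},Z_{i2}][Z_{i3},Z_{i4}]$, where all the $Z_{ij}$ are distinct variables. The result is a nonzero multilinear polynomial which vanishes on $H$.
\end{proof}

\begin{corollary}\label{cor2}
No algorithm decides from a finite quadratic Gr\"obner basis whether the algebra satisfies a polynomial identity, even among algebras of Gelfand--Kirillov dimension at most $5$. For those which do, the least degree of an identity is not bounded by any computable function of the number of generators.
\end{corollary}

\begin{proof}
Apply Lemma \ref{homog} to $H$. By Proposition \ref{growth} the resulting algebra $C$ has Gelfand--Kirillov dimension at most $5$. Multilinear identities of $H$ hold in $H[T]$, and hence in $C$. Identities of $C$ hold in its quotient $H$. By Theorem \ref{th2}, the algebra $C$ is PI if and only if the program halts.

A computable bound on the degree would, by the same theorem, give a computable bound on the terms of a finite run. Since runs are strictly increasing, this would decide halting.
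\end{proof}

\begin{rem*}
The relations \eqref{a1}--\eqref{a3} are equalities of words. By Proposition \ref{embed} and \eqref{kill}, the monoid $M$ either embeds in a bi-orderable group or is not cancellative. So cancellativity and embeddability in a group are unrecognizable for finite complete rewriting systems in which both sides of every rule have length two. These monoids have exponential growth. We do not know whether Corollary \ref{cor1} remains true for algebras of polynomial growth.
\end{rem*}

\end{document}
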